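\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6in,9in},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Atoms and symmetries for partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruelle \& Wilkinson proved that a nonzero center exponent makes volume disintegrate along a center foliation of circles into finitely many atoms per leaf. Katok observed that a finite symmetry produces several atoms, and Homburg found open sets of diffeomorphisms with a single atom. We prove that symmetry is the only source of multiple atoms. For every accessible, conservative, oriented $C^2$ circle extension of a hyperbolic torus automorphism, the disintegration is Haar measure on the orbits of the group of conservative symmetries that fix each center leaf. It follows that a single delta measure occurs for a $C^1$ open and $C^r$ dense set of such systems, and for all small parameters in the family of Shub \& Wilkinson off the line on which the maps are rotation extensions. Along the way we show that accessibility implies dynamical minimality of both strong foliations.
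\\

\noindent MSC 37C05, 37D30
\end{abstract}

\maketitle

\section{Introduction}

Let $A \in \operatorname{GL}(2,\Z)$ be hyperbolic. This paper concerns the volume preserving diffeomorphisms of $\T^3 = (\R/\Z)^3$ that are close to
\begin{align}\label{e:A3}
(x,y,z) &\mapsto (A(x,y),z),
\end{align}
and their analogues on other circle bundles. Such a diffeomorphism $F$ is partially hyperbolic and has a center foliation of circles \cite{HPS}. It is called accessible if any two points are joined by a path made of finitely many arcs in strong stable and strong unstable leaves. Accessibility is a $C^1$ open and $C^r$ dense condition \cite{Did,RRU}, and for $C^2$ diffeomorphisms it implies ergodicity \cite{BW,RRU}.

Shub \& Wilkinson \cite{SW} discovered that the center Lyapunov exponent $\lambda^c$ can be robustly nonzero. In that case, by Ruelle \& Wilkinson \cite{RW}, the disintegration of volume along almost every center leaf consists of $k$ atoms of mass $1/k$. Avila, Viana \& Wilkinson \cite{AVW} showed that for accessible systems the disintegration is always either of this form or equivalent to length. The value of $k$ was taken up by Homburg, who proved the following.

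\begin{Theorem}[\cite{Hom}]\label{t:hom}
Every neighborhood of \eqref{e:A3} contains a nonempty $C^1$ open set of volume preserving diffeomorphisms whose $C^2$ members are ergodic and satisfy $\lambda^c<0$ and $k=1$.
\end{Theorem}

In the other direction, Katok pointed out that $k$ is a multiple of $\ell$ if $F$ commutes with a rotation of order $\ell$ along the center leaves, see \cite{RW}. We prove the converse of this remark. This determines $k$ for every accessible diffeomorphism, and replaces the open set in Theorem~\ref{t:hom} on which $k=1$ by an open and dense one.

\begin{Theorem}\label{t:torus}
There is a $C^1$ neighborhood $\mathcal{V}$ of \eqref{e:A3} in the volume preserving diffeomorphisms with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $F\in\mathcal{V}$ be $C^2$ and accessible, with $k$ atoms on almost every center leaf. Then the $C^1$ diffeomorphisms that commute with $F$ and map each center leaf to itself form a cyclic group of order exactly $k$. The atoms on a leaf are an orbit of this group.
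\item For $r\in\{2,3,\ldots,\infty\}$, the disintegrations along center leaves are delta measures for a $C^1$ open and $C^r$ dense subset of the $C^r$ diffeomorphisms in $\mathcal{V}$.
\end{enumerate}
\end{Theorem}

The first item allows one to compute $k$ in examples. For an integer $\ell\ge1$, let $F_{a,b} = (\varphi_a\circ\psi_b)^{-1}$, where
\begin{align*}
\psi_b(x,y,z) &= (2x+y,\; x+y,\; z+x+y+b\sin(2\pi y)),\\
\varphi_a(x,y,z) &= (x+(1+\sqrt5)a\cos(2\pi \ell z),\; y+2a\cos(2\pi \ell z),\; z).
\end{align*}
The case $\ell=1$ is the family of \cite{SW,RW}, for which \cite[Theorem~1.3]{Hom} gives $k=1$ on a set of parameters of positive measure. For $\ell\ge2$, Katok's remark gives that $\ell$ divides $k$.

\begin{Theorem}\label{t:family}
Fix $\ell\ge1$. For all sufficiently small $(a,b)$ with $a\ne0$, the diffeomorphism $F_{a,b}$ is accessible, and volume has exactly $\ell$ atoms on almost every center leaf.
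\end{Theorem}

The restriction $a\neq0$ is needed, as the center foliation of $F_{0,b}$ is smooth.

Both theorems come from a result that is not perturbative and holds in any dimension. Let $M$ be a closed connected manifold with a smooth probability measure $m$. Let $F$ be partially hyperbolic on $M$, with splitting $E^s\oplus E^c\oplus E^u$ and $\dim E^c=1$. We call $F$ a \emph{circle extension} of a hyperbolic automorphism $A$ of $\T^d$ if there is a continuous circle bundle $\pi:M\to\T^d$ with $\pi\circ F=A\circ\pi$, such that the preimages of points, of stable leaves and of unstable leaves of $A$ form foliations tangent to $E^c$, $E^s\oplus E^c$ and $E^c\oplus E^u$. This is a $C^1$ open condition \cite{HPS}. We say that $F$ is \emph{oriented} if $E^c$ has an orientation preserved by $DF$. That can always be arranged by passing to $F^2$ or to a double cover, which does not affect the disintegrations.

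Write $\mu_p$ for the disintegration of $m$ along the center leaf through $p$. If $m$ is invariant and ergodic, then $\mu_p(\{p\})$ is almost everywhere constant. Its value is $1/k(F)$, where $k(F)$ is the number of atoms; we put $k(F)=\infty$ if there are none. Let $\mathcal{Z}(F)$ be the group of homeomorphisms of $M$ that preserve $m$, commute with $F$, and map each center leaf to itself. Our main result is the following.

\begin{Theorem}\label{t:general}
Let $F$ be an oriented and accessible $C^2$ circle extension that preserves $m$.
\begin{enumerate}[label=(\roman*)]
\item\label{i:haar} The group $\mathcal{Z}(F)$ is finite cyclic or a circle, and it acts freely on $M$. For almost all $p$, the measure $\mu_p$ is Haar measure on the orbit $\mathcal{Z}(F)p$. In particular
\[ k(F)=\#\mathcal{Z}(F). \]
\item\label{i:reg} The elements of $\mathcal{Z}(F)$ preserve both strong foliations and restrict to $C^1$ diffeomorphisms of the center leaves.
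\item\label{i:three} If $\dim M=3$, then $\mathcal{Z}(F)$ is the group of all $C^1$ diffeomorphisms that commute with $F$ and map each center leaf to itself.
\end{enumerate}
\end{Theorem}

The content of the first item is that the measurable map which sends an atom to the next atom on its leaf extends to a homeomorphism of $M$. For $\lambda^c=0$ this is essentially contained in \cite{AVW}, and we merely repeat the argument: the invariance principle \cite{AV} makes $\mu_p$ invariant under both holonomies, and continuity follows from \cite{ASV}. The new case is $\lambda^c\ne0$, the one considered in \cite{SW,RW,Hom}, where the invariance principle gives only one of the two holonomies. The easier fact that atoms limit the number of symmetries is used by Damjanovi\'c, Wilkinson \& Xu \cite{DWX} in their study of centralizers.

The following consequences need no orientation.

\begin{Theorem}\label{t:generic}
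Let $F$ be an accessible $C^2$ circle extension that preserves $m$.
\begin{enumerate}[label=(\roman*)]
\item\label{i:per} Suppose that the number of periodic points on some center leaf with some given center Lyapunov exponent is finite and nonzero. Then $k(F)$ is finite and divides this number.
\item\label{i:semi} If $k(F)$ is finite, then $k(G)$ is finite and divides $k(F)$ for each $m$-preserving $C^2$ diffeomorphism $G$ that is sufficiently $C^1$ close to $F$.
\end{enumerate}
Moreover, for $r\in\{2,3,\ldots,\infty\}$, the accessible diffeomorphisms with $k=1$ form a $C^1$ open and $C^r$ dense subset of the $m$-preserving $C^r$ circle extensions.
\end{Theorem}

The general criterion for $k=1$ in \cite[Theorem~1.4]{Hom} is three dimensional. It assumes $\lambda^c<0$, a minimal strong unstable foliation, a periodic center leaf with north-south Morse-Smale dynamics, and an inequality between eigenvalues on that leaf. Minimality implies accessibility, by Lemma~\ref{l:compact} below. So item~\ref{i:per} contains this criterion, and shows that accessibility and the periodic leaf suffice.

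We can do without a minimality assumption because of the next result.

\begin{Theorem}\label{t:minimal}
Let $F$ be an accessible $C^2$ circle extension that preserves $m$. Then $M$ is the only nonempty compact $F$-invariant set that is a union of strong unstable leaves. The same holds for strong stable leaves.
\end{Theorem}

Avila, Crovisier \& Wilkinson \cite{ACW} call this property dynamical minimality. By their Propositions~1.4 and~1.5 it implies here that every strong leaf is dense, but we will not use this. Crovisier \& Potrie \cite{CP} recently obtained minimality of both strong foliations for a $C^1$ open and $C^1$ dense set of conservative diffeomorphisms with one dimensional center, apart from Anosov ones, and asked about the $C^r$ topology. Theorem~\ref{t:minimal} is restricted to circle extensions, but involves no perturbation. Its proof rests on the topological drift argument of \cite{ACW}. What we add is that the transversality and the center expansion required for that argument follow from accessibility and preservation of volume.

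Here is an outline of the proof of Theorem~\ref{t:general} for $\lambda^c<0$. We let $F$ and the unstable holonomies act on center arcs. Dynamical minimality of the strong unstable foliation implies that all short arcs can be contracted, whereas an arc between two atoms cannot. This step is close in spirit to \cite{Hom}. The shortest arc starting at $p$ that cannot be contracted ends at a point $\theta(p)$. The definition of $\theta$ is borrowed from group actions and random walks on the circle, see Antonov \cite{Ant} and the proof of Margulis's theorem by Ghys \cite{Ghy}; later developments are in \cite{Mal,HJX}. In those settings there is a single circle. Here the difficulty is to show that $\theta$ varies continuously from leaf to leaf and commutes with the \emph{stable} holonomies, which play no part in its definition. We derive both facts from dynamical minimality of the strong stable foliation. The map to the next atom is then a power of $\theta$.

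\section{Proofs of the results on atoms and symmetries}

Throughout, $F$ is a $C^2$ circle extension of $A$ that preserves $m$. It is oriented unless stated otherwise. The invariant leaves through $p$ are denoted by $W^i(p)$, $i=s,c,u,sc$. A set is $s$-saturated or $u$-saturated if it is a union of strong stable or strong unstable leaves. We write $p+t$ for the point reached from $p$ by moving a signed distance $t$ along $W^c(p)$. If $g$ maps center leaves to center leaves, $g'$ is its derivative along them.

Let $\R^d=E^s_A\oplus E^u_A$ be the splitting of $A$. The map $\pi$ sends each strong leaf homeomorphically onto a leaf of $A$. For $v\in E^u_A$, let $h^u_v(p)$ be the point of $W^u(p)$ above $\pi(p)+v$, and define $h^s_w$ for $w\in E^s_A$ in the same way. These \emph{holonomies} are continuous actions of $E^u_A$ and $E^s_A$ on $M$, and
\begin{equation}\label{e:comm}
F\circ h^u_v=h^u_{Av}\circ F,\qquad F\circ h^s_w=h^s_{Aw}\circ F.
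\end{equation}
They are orientation preserving $C^1$ diffeomorphisms between center leaves, and the derivative depends continuously on the point and the vector \cite{PSW,BW}. We also use that the strong foliations are absolutely continuous and have H\"older continuous holonomy \cite{PSW,BP}.

The universal cover $\tilde M$ is a bundle of lines over $\R^d$, and we keep the same notation for leaves and holonomies there. The map $(w,v,p)\mapsto h^s_wh^u_v(p)$ is a homeomorphism from the product of $E^s_A\times E^u_A$ and a lifted center leaf onto $\tilde M$. The deck group $\Gamma$ is an extension of $\Z^d$ by the central subgroup generated by the map $T$ that moves each point once around its center leaf. Fix a lift $\tilde F$ that covers the linear map $A$; it commutes with $T$. Let $\mathcal{H}$ be the group generated by the holonomies on $\tilde M$.

We start with three lemmas on accessibility. They are of a familiar kind, compare \cite{Ham}.

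\begin{Lemma}\label{l:cover}
If $F$ is accessible, then $\mathcal{H}$ is transitive on $\tilde M$. Otherwise some $\mathcal{H}$-orbit is a continuous section of $\tilde M\to\R^d$. This holds whether or not $F$ is oriented.
\end{Lemma}

\begin{proof}
Each orbit meets each lifted center leaf. Suppose that a composition of holonomies maps $p$ to a different point of the same leaf. The vectors involved add up to zero. Multiplying all of them by $t\in[0,1]$ gives a nonconstant path in the leaf that stays in the orbit of $p$. So this orbit contains a center interval, and by homogeneity it meets every leaf in an open set. Any other orbit is a section, and equals $\{h^s_wh^u_v(p)\}_{v,w}$ for any of its points $p$.

If no orbit is a section, there is just one orbit, because a line is connected. Then $F$ is accessible. Conversely, if $F$ is accessible, all orbits are images of a single one under the countable group $\Gamma$, so they are not sections.
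\end{proof}

For $F$ not oriented, define $\hat F=F^2$ if $E^c$ is orientable. If it is not, let $\hat F$ be the lift induced by $DF$ on the orientation cover of $E^c$, which is a circle bundle over a double cover of $\T^d$. Then $\hat F$ is an oriented circle extension with the same disintegrations as $F$. By Lemma~\ref{l:cover} it is accessible if and only if $F$ is.

\begin{Lemma}\label{l:order}
Let $\mathcal{S}$ be a nonempty family of continuous sections of $\tilde M\to\R^d$ that is invariant under $\Gamma$ and $\tilde F$ and totally ordered by pointwise comparison. Then $\Gamma$ has a subgroup $K$, normalized by $\tilde F$, that projects isomorphically onto a subgroup of $\Z^d$ containing $(A-I)\Z^d$, and such that
\[ T^{-1}S\le gS\le TS\qquad\text{for all } g\in K,\ S\in\mathcal{S}. \]
\end{Lemma}

\begin{proof}
Fix $S\in\mathcal{S}$ and put $r(g)=\max\{n: T^nS\le gS\}$ for $g\in\Gamma$. As $T$ is central, $0\le r(g_1g_2)-r(g_1)-r(g_2)\le1$. So $\rho(g)=\lim r(g^n)/n$ is a homogeneous quasimorphism. It does not depend on $S$, and $\rho(T)=1$. The group $\Gamma$ is nilpotent, and a homogeneous quasimorphism on an amenable group is a homomorphism \cite[Chapter~2]{Cal}. Let $K=\ker\rho$.

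Since $\tilde F$ preserves the order and commutes with $T$, we have $\rho(\tilde Fg\tilde F^{-1})=\rho(g)$. Thus $\tilde F$ normalizes $K$, and $K$ contains the elements $\tilde Fg\tilde F^{-1}g^{-1}$, which project onto $(A-I)\Z^d$. Finally, $gS\ge TS$ implies $\rho(g)\ge1$, and $gS\le T^{-1}S$ implies $\rho(g)\le-1$.
\end{proof}

Note that $(A-I)\Z^d$ has finite index in $\Z^d$.

\begin{Lemma}\label{l:compact}
If $F$ is not accessible, there is a nonempty compact $s$- and $u$-saturated set that meets each center leaf in finitely many points. If in addition $\det(A-I)=\pm1$, then the continuous sections of $\pi$ that are $s$- and $u$-saturated meet $\pi^{-1}(0)$ in a nonempty closed $F$-invariant set.
\end{Lemma}

\begin{proof}
Let $\mathcal{S}$ be the family of $\mathcal{H}$-orbits that are sections. They are pairwise disjoint, so Lemma~\ref{l:order} applies. We may identify $\mathcal{S}$ with the set of points in the lifted leaf over $0$ that are fixed by the stabilizer of this leaf in $\mathcal{H}$. This set is closed, and $K$ acts on it by increasing homeomorphisms with bounded orbits. The supremum of an orbit is a $K$-invariant section, which projects to the required compact set. If $\det(A-I)=\pm1$, then $K$ projects onto $\Z^d$. The saturated sections of $\pi$ then correspond to the fixed points of $K$ in $\mathcal{S}$.
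\end{proof}

We turn to Theorem~\ref{t:minimal}. From here until the end of the proof of Theorem~\ref{t:general}, $F$ is accessible, and hence ergodic \cite{BW,RRU}. Let $\Lambda$ be a nonempty compact invariant $u$-saturated set that is minimal with these properties, and write
\[ \Lambda_R=\bigcup_{|w|\le R}h^s_w(\Lambda). \]
The next lemma says that the leaves in $\Lambda$ cross each other when viewed along the strong stable foliation. It is a form of the $s$-transversality of \cite{ACW}.

\begin{Lemma}\label{l:cross}
There is $\eta>0$ so that the following holds for all large $R$. For each $p\in\Lambda$ there is a continuous real function $\Delta_p$ on $\{v\in E^u_A:|v|\le R\}$ that takes the values $\eta$ and $-\eta$, and satisfies $h^u_v(p)+\Delta_p(v)\in\Lambda_R$.
\end{Lemma}

\begin{proof}
Let $\tilde\Lambda$ be the preimage of $\Lambda$ in $\tilde M$. For $p\in\tilde M$ consider the $s$-saturated section $S_p=\{h^s_wh^u_v(p)\}_{v,w}$. Let $U$ be the set of points $p$ for which there is $q\in\tilde\Lambda$ such that $S_q$ is strictly above $S_p$ somewhere and strictly below it elsewhere. The set $U$ is open, $u$-saturated, and invariant under $\Gamma$ and $\tilde F$. If it meets $\tilde\Lambda$, it contains $\tilde\Lambda$ by minimality. In that case let $\Delta_p(v)$ be the signed center distance from $h^u_v(p)$ to $S_q$. This function takes both signs, since stable holonomies preserve the order. Moreover $h^u_v(p)+\Delta_p(v)\in h^s_w(\tilde\Lambda)$, where $w$ is the stable component of the difference of the base points of $p$ and $q$. The same $q$ serves for all points near $p$, so compactness of $\Lambda$ gives uniform constants.

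Suppose then that $U\cap\tilde\Lambda=\emptyset$. The family $\mathcal{S}=\{S_p:p\in\tilde\Lambda\}$ is totally ordered, and Lemma~\ref{l:order} provides a group $K$. For $S\in\mathcal{S}$, let $O_S$ be the set of points that lie, within their center leaf, strictly between $g_1S$ and $g_2S$ for some $g_1,g_2\in K$. This set is open, $s$-saturated and $K$-invariant, and it lies between $T^{-1}S$ and $TS$.

Two sets $O_{S_1}$, $O_{S_2}$ are equal or disjoint. Indeed, if $g_1S_1\le S_2\le g_2S_1$ for some $g_1,g_2\in K$, then also $g_2^{-1}S_2\le S_1\le g_1^{-1}S_2$, and the sets are equal. Otherwise the whole orbit $KS_1$ lies on one side of the whole orbit $KS_2$, and they are disjoint.

Fix $S=S_p\in\mathcal{S}$. If $O_S$ is empty, then $S$ is $K$-invariant and contains the leaves $gW^u(p)$, $g\in K$. Their union is dense in $S$, because $E^u_A+(A-I)\Z^d$ is dense in $\R^d$. So $S$ is $u$-saturated as well as $s$-saturated, contrary to Lemma~\ref{l:cover}.

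If $O_S$ is nonempty, apply Poincar\'e recurrence on the finite cover $\tilde M/(K\times\langle T\rangle)$ of $M$. It gives a map $\Phi=T^j\tilde F^n$ with $n\ge1$ such that $\Phi(O_S)$ meets $O_S$. As $\Phi(O_S)=O_{\Phi S}$, we get $\Phi(O_S)=O_S$. The quotient $O_S/K$ has finite volume, so points that are recurrent for $\Phi^{-1}$ are dense in it. Let $q\in O_S$ represent such a point. Each point of $W^u(q)$ is backward asymptotic to $q$. It therefore has a backward iterate in $O_S$, and so lies in $O_S$ itself. Thus the closure of $O_S$ is $u$-saturated. It is also $s$-saturated and different from $\tilde M$, which again contradicts Lemma~\ref{l:cover}.
\end{proof}

Next we obtain the property SH of Pujals \& Sambarino \cite{PuS}. Recall that a $u$-Gibbs measure is an invariant probability measure with absolutely continuous disintegrations along strong unstable leaves. Limits of averaged forward iterates of volume on a strong unstable disc are $u$-Gibbs measures. Almost all ergodic components of a $u$-Gibbs measure are $u$-Gibbs measures, and its support is $u$-saturated. See \cite{PeS} and \cite[Section~11.2]{BDV}.

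\begin{Lemma}\label{l:SH}
Suppose $\Lambda\ne M$. There are $R,C>0$ and $\gamma>1$ so that for each $p\in\Lambda$ there is $|v|\le R$ for which $h^u_v(p)$ belongs to
\[ X=\{q\in\Lambda: (F^n)'(F^l(q))\ge C^{-1}\gamma^n \text{ for all } n,l\ge0\}. \]
\end{Lemma}

\begin{proof}
\noindent{\em Step 1}. We show that on each strong unstable disc in $\Lambda$ the functions $(F^n)'$, $n\ge1$, are not uniformly bounded. Otherwise there is an ergodic $u$-Gibbs measure $\nu$ on $\Lambda$ with $\lambda^c(\nu)\le0$. Write $\Sigma^s$ and $\Sigma^u$ for the sums of its exponents along $E^s$ and $E^u$. The entropy of a $u$-Gibbs measure is at least $\Sigma^u$ \cite{LY}. As $F$ preserves volume, $\Sigma^u=-\Sigma^s-\lambda^c(\nu)$, and this is the sum of the positive exponents of $F^{-1}$. So Ruelle's inequality for $(F^{-1},\nu)$ is an equality.

By \cite[Part~I, Theorem~A and Corollary~6.1.4]{LY}, the disintegrations of $\nu$ along the Pesin stable manifolds of $F$ then have positive densities. Hence the support of $\nu$ contains $W^s(p)$ for $\nu$-almost all $p$, and so it is $s$-saturated. It is also $u$-saturated. By accessibility it equals $M$, a contradiction.

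\medskip
\noindent{\em Step 2}. Take a norm on $E^u_A$ with $\|A^{-1}\|=\kappa<1$ and put $R=1/(1-\kappa)$. Let $C_1$ bound $(h^u_v)'$ and its reciprocal for $|v|\le R$. By Step~1 and compactness there is $N$ so that each $p\in\Lambda$ admits $|v|\le1$ and $1\le n\le N$ with $(F^n)'(h^u_v(p))>2C_1^2$.

Start with $p_0=p$, choose such $v_j,n_j$ for $p_j$, and let $p_{j+1}=F^{n_j}h^u_{v_j}(p_j)$. Put
\[ t_j=n_0+\dots+n_{j-1},\qquad v=\sum_{j\ge0}A^{-t_j}v_j,\qquad e_j=\sum_{i>j}A^{t_j-t_i}v_i. \]
The vectors $v$, $e_j$ and $A^{n_j}e_j$ have norm at most $R$. The point $q=h^u_v(p)$ satisfies $F^{t_j}(q)=h^u_{e_j}h^u_{v_j}(p_j)$. Differentiating \eqref{e:comm} gives $(F^{n_j})'(F^{t_j}(q))\ge2$ for all $j$. Since $n_j\le N$, the lemma follows with $\gamma=2^{1/N}$.
\end{proof}

We need the usual distortion estimate. The function $\ln F'$ is H\"older continuous, say with exponent $\alpha$. There are $C_0,\varepsilon_0>0$ with $C_0\varepsilon_0\le\ln2$ such that, for all $p$, $n$ and $\delta>0$,
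\begin{equation}\label{e:dist}
\varepsilon:=\sum_{j=0}^{n-1}\big((F^j)'(p)\,\delta\big)^\alpha\le\varepsilon_0
\quad\Longrightarrow\quad
\left|\ln\frac{(F^n)'(p+t)}{(F^n)'(p)}\right|\le C_0\varepsilon\ \text{ for } |t|\le2\delta.
\end{equation}
This follows by induction on $n$: the estimate for $j<n$ places $F^j(p+t)$ within $4(F^j)'(p)\delta$ of $F^j(p)$.

The proof below is the drift argument of \cite[Theorem~C]{ACW}. It is short in our setting, so we give it in full.

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
Passing to $\hat F$ and to inverses, it suffices to show that $\Lambda=M$ for oriented $F$. Suppose not, and take $R$ large enough for Lemmas~\ref{l:cross} and~\ref{l:SH}.

Let $Y\subset[0,1]$ be finite. Consider a sequence $(p_i,\delta_i)$ with $p_i\in\Lambda$, $\delta_i>0$ and $\delta_i\to0$. We say that it \emph{displays} $Y$ if for each $t\in Y$ there are $t_i\to t$ with
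\[ \dist(p_i+t_i\delta_i,\Lambda)=O(\delta_i^L)\quad\text{for every } L. \]
Such a sequence has two properties.
\begin{enumerate}[label=(\alph*)]
\item If $|v_i|\le R$, then $\big(h^u_{v_i}(p_i),(h^u_{v_i})'(p_i)\delta_i\big)$ also displays $Y$. Indeed, the maps $h^u_v$ with $|v|\le R$ are uniformly $C^1$ along center leaves. Moreover, H\"older continuity of the strong unstable foliation bounds $\dist(h^u_v(q),\Lambda)$ by a constant times a fixed positive power of $\dist(q,\Lambda)$.
\item The numbers $t_i\to t$ can be chosen with $p_i+t_i\delta_i\in\Lambda_R$ for large $i$. Indeed, let $q$ be at a small distance $\varepsilon$ from $\Lambda$. By transversality a strong unstable leaf in $\Lambda$ meets $W^{sc}_{loc}(q)$ within $O(\varepsilon)$ of $q$. The local strong stable leaf of the intersection point meets $W^c(q)$ within $O(\varepsilon)$ of $q$.
\end{enumerate}

\noindent{\em Step 1}. We prove by induction that every finite $Y\subset[0,1]$ is displayed by some sequence. The empty set is. Let $(p_i,\delta_i)$ display $Y$ and take $t^*\in[0,1]$. For large $i$ the continuous function
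\[ v\mapsto \frac{\Delta_{p_i}(v)}{(h^u_v)'(p_i)\,\delta_i},\qquad |v|\le R, \]
takes values below $0$ and above $1$. So it is within $1/i$ of $t^*$ on a nonempty open set. The vectors $v$ with $(F^n)'(h^u_v(p_i))\to\infty$ are dense, as one sees by applying Lemma~\ref{l:SH} to high iterates of points in $W^u(p_i)$. Choose $v_i$ with both properties and replace the sequence as in (a). Using (b), we now have $t_i\to t$ with
\begin{equation}\label{e:inR}
p_i+t_i\delta_i\in\Lambda_R
\end{equation}
for each $t\in Y\cup\{t^*\}$. Also $\delta_{i,n}:=(F^n)'(p_i)\delta_i$ tends to infinity with $n$.

Put $\tau_i=-\ln\delta_i$, and let $n_i$ be the first $n\ge0$ with $\delta_{i,n}\ge(n+\tau_i)^{-2/\alpha}$. For large $i$ we have $n_i\ge1$, and
\[ \sum_{n<n_i}\delta_{i,n}^\alpha\le\sum_{n\ge0}(n+\tau_i)^{-2}\to0,\qquad \delta_{i,n_i}\le \tau_i^{-2/\alpha}\max F'\to0. \]
By \eqref{e:dist}, $F^{n_i}(p_i+t_i\delta_i)=F^{n_i}(p_i)+\bar t_i\delta_{i,n_i}$ with $\bar t_i\to t$.

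Let $D\ge1$ be an upper bound for $\ln F'$. The inequality $e^{Dn_i-\tau_i}\ge(n_i+\tau_i)^{-2/\alpha}$ forces $\tau_i\le2Dn_i$ for large $i$. Hence $n_i\to\infty$ and $\delta_{i,n_i}\ge((1+2D)n_i)^{-2/\alpha}$. On the other hand, by \eqref{e:inR} the distance from $F^{n_i}(p_i+t_i\delta_i)$ to $\Lambda$ is exponentially small in $n_i$. So $(F^{n_i}(p_i),\delta_{i,n_i})$ displays $Y\cup\{t^*\}$.

\medskip
\noindent{\em Step 2}. Take a sequence that displays $\{0,1/N,\ldots,1\}$. By (a), (b) and Lemma~\ref{l:SH} we may assume that $p_i\in X$ and that \eqref{e:inR} holds. This time let $n_i$ be the first $n$ with $\delta_{i,n}\ge\varepsilon_1$. For $n<n_i$ we have $\delta_{i,n}\le C\gamma^{-(n_i-1-n)}\varepsilon_1$. So we can fix $\varepsilon_1>0$, independent of $N$, such that \eqref{e:dist} applies up to time $n_i$.

Consider the images under $F^{n_i}$ of the $N+1$ points in \eqref{e:inR}. For large $i$, consecutive images are at a center distance between $\varepsilon_1/(3N)$ and $3\varepsilon_1\max F'/N$. Their distance to $\Lambda$ tends to zero, as $n_i\to\infty$. Taking subsequential limits, first in $i$ and then in $N$, we find a nondegenerate center arc in $\Lambda$.

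The images of this arc under the maps $h^s_wh^u_v$ cover an open set, all of whose points are forward asymptotic to $\Lambda$. By ergodicity one of these points has a dense forward orbit. So $\Lambda=M$, a contradiction.
\end{proof}

We will use Theorem~\ref{t:minimal} in the following form: a nonempty open $F$-invariant set that is $s$-saturated or $u$-saturated equals $M$.

We now construct symmetries. By an \emph{arc} we mean a nondegenerate compact interval $J=[p,p+t]$ in a lifted center leaf, taken modulo $\Gamma$. Its length is $|J|=t$, and it may wind more than once around its leaf. Inclusions between arcs refer to suitable lifts. The space of arcs is $M\times(0,\infty)$, a bundle over $\T^d$, on which $F$ and the holonomies act by homeomorphisms. Write $\mathcal{G}^u$ for the group generated by $F$ and the maps $h^u_v$.

The following lemma is where dynamical minimality of the strong stable foliation enters.

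\begin{Lemma}\label{l:spread}
Let $I$ be an arc, $V\subset E^u_A$ a nonempty open set, and $y\in\T^d$. There are $v\in V$ and $n_i\to\infty$ so that the arcs $F^{n_i}h^u_v(I)$ have lengths bounded away from zero and base points converging to $y$.
\end{Lemma}

\begin{proof}
The union of the sets $F^jh^s_wh^u_v(\operatorname{int}I)$ over $j\in\Z$, $w\in E^s_A$ and $v\in V$ is open, invariant and $s$-saturated. So it equals $M$. Take $x\in\T^d$ and $l_i\to\infty$ with $A^{l_i}x\to y$. The circle $\pi^{-1}(x)$ is covered by finitely many of these sets, and their images under $F^{l_i}$ cover a whole center leaf. Hence for one triple $(j,w,v)$, and along a subsequence, the arcs
\[ F^{l_i+j}h^s_wh^u_v(I)=h^s_{A^{l_i+j}w}\,F^{l_i+j}h^u_v(I) \]
lie over $A^{l_i}x$ and have lengths bounded away from zero. Since $A^{l_i+j}w\to0$, we can take $n_i=l_i+j$.
\end{proof}

The next proposition is the key step towards Theorem~\ref{t:general}.

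\begin{Proposition}\label{p:theta}
Let $\mathcal{N}$ be a closed $\mathcal{G}^u$-invariant set of arcs. Suppose that $\mathcal{N}$ contains all sufficiently long arcs and no sufficiently short arc, and that any arc containing a member of $\mathcal{N}$ is in $\mathcal{N}$. Then
\[ \mathcal{N}=\{[p,q]: q\ge\theta(p)\} \]
for a homeomorphism $\theta$ of $\tilde M$ that preserves each center leaf and is increasing on it. Moreover, $\theta$ commutes with $\Gamma$, with $\tilde F$, and with all stable and unstable holonomies.
\end{Proposition}

\begin{proof}
Let $\mathcal{D}$ be the boundary of $\mathcal{N}$ in the space of arcs. It is compact, nowhere dense and $\mathcal{G}^u$-invariant. The complement of $\mathcal{N}$ is closed under taking subarcs, and hence so is its closure. It follows that
\begin{equation}\label{e:convex}
J_1\subset J\subset J_2 \text{ and } J_1,J_2\in\mathcal{D}\quad\Longrightarrow\quad J\in\mathcal{D}.
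\end{equation}

\noindent{\em Step 1}. We find $y\in\T^d$ so that no two distinct arcs of $\mathcal{D}$ over $y$ are nested.

Let $B_n\subset M$ be the set of points $p$ for which both $[p-1/n,q]$ and $[p+1/n,q]$ are in $\mathcal{D}$, for some $q$ in the lifted leaf. It is closed. By \eqref{e:convex}, $B=\bigcup_nB_n$ is the set of points $p$ for which there are an open center interval $I(p)\ni p$ and a point $q(p)$ with $[\bar p,q(p)]\in\mathcal{D}$ for all $\bar p\in I(p)$. So $B$ is $\mathcal{G}^u$-invariant and meets each center leaf in an open set.

Suppose that $B$ has interior. Then $B=M$, by Theorem~\ref{t:minimal}. By the Kuratowski-Ulam theorem there is a center leaf such that $\mathcal{D}$ has empty interior among the arcs in this leaf. By \eqref{e:convex}, no arc of $\mathcal{D}$ in this leaf lies in the interior of another one. We work on a lift of the leaf. If $I(p_1)$ meets $I(p_2)$ and $q(p_1)<q(p_2)$, take $\bar p_2<\bar p_1$ in the intersection. Then $[\bar p_1,q(p_1)]$ lies in the interior of $[\bar p_2,q(p_2)]$, which is excluded. So $p\mapsto q(p)$ is locally constant, and hence constant on the line. This is impossible, as $q(p)>p$.

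Thus each $B_n$ is nowhere dense. By Kuratowski-Ulam again, $B\cap\pi^{-1}(y)$ is meager in $\pi^{-1}(y)$ for a residual set of $y$. Being open in the leaf, it is then empty. The same applies to the set $B^*$ defined with the roles of the two endpoints interchanged. Take $y$ such that $\pi^{-1}(y)$ misses $B\cup B^*$. Let $[p_1,q_1]\subset[p_2,q_2]$ be arcs of $\mathcal{D}$ over $y$. By \eqref{e:convex}, $B$ contains the open interval $(p_2,p_1)$ and $B^*$ contains $(q_1,q_2)$. So the arcs coincide.

\medskip
\noindent{\em Step 2}. We show that no two distinct arcs of $\mathcal{D}$ are nested, over any base point. Suppose that $J_1\subsetneq J_2$ are in $\mathcal{D}$. Apply Lemma~\ref{l:spread} to an arc $I\subset J_2\setminus J_1$ and the point $y$ from Step~1. Along a subsequence, $F^{n_i}h^u_v(J_1)$ and $F^{n_i}h^u_v(J_2)$ converge to nested arcs of $\mathcal{D}$ over $y$ with different lengths. This contradicts Step~1.

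For each $p$, the shortest arc of $\mathcal{N}$ that starts at $p$ belongs to $\mathcal{D}$. Call it $[p,\theta(p)]$. It is the only arc of $\mathcal{D}$ starting at $p$, so $\theta$ is continuous by compactness of $\mathcal{D}$. The absence of nested arcs makes $\theta$ strictly increasing on each lifted leaf. It moves points a bounded distance, so it is a homeomorphism. By construction it commutes with $\Gamma$, $\tilde F$ and the maps $h^u_v$.

\medskip
\noindent{\em Step 3}. For $w\in E^s_A$ put $\theta_w=h^s_{-w}\circ\theta\circ h^s_w$. By \eqref{e:comm}, $\tilde F^n\circ\theta_w=\theta_{A^nw}\circ\tilde F^n$. Since $M$ is compact, $\theta_{A^nw}\to\theta$ uniformly as $n\to\infty$. So for every $p$, the center interval between $\theta(p)$ and $\theta_w(p)$ has forward iterates whose lengths tend to zero.

Suppose that $\theta_w(p)\ne\theta(p)$ for some $p$, and take an arc $I$ strictly between these points. By continuity, $h^u_v(I)$ lies between $\theta(h^u_v(p))$ and $\theta_w(h^u_v(p))$ for all $v$ in a neighborhood $V$ of $0$. Then $|F^nh^u_v(I)|\to0$ for all $v\in V$, contrary to Lemma~\ref{l:spread}. Hence $\theta_w=\theta$.
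\end{proof}

To apply this to the atoms, call a measurable family of arcs $J(p)=[p,p+t(p)]$ \emph{equivariant} if there is a set $M_0$ of full measure such that $J(g(p))=g(J(p))$ whenever $g\in\mathcal{G}^u$ and $p,g(p)\in M_0$.

\begin{Lemma}\label{l:gap}
Suppose $\lambda^c<0$. There is $\delta>0$ so that for every equivariant family $J$ and almost all $p$, we have $|g(J(p))|\ge\delta$ for all $g\in\mathcal{G}^u$.
\end{Lemma}

\begin{proof}
Call an arc $I$ starting at $p$ \emph{contractible} if the points $h^u_v(p)$ for which $|F^nh^u_v(I)|\to0$ as $n\to\infty$ form a set of positive leaf volume in $W^u(p)$. This property is $\mathcal{G}^u$-invariant. We claim that all sufficiently short arcs are contractible.

By Pesin theory \cite{BP} there are $r>0$ and a set $X_0$ of positive measure with the following property. The local Pesin stable manifolds of the points of $X_0$ contain the balls of radius $3r$ about these points in their center stable leaves, and they form an absolutely continuous lamination. As the strong unstable foliation is absolutely continuous, there is $p_0$ all of whose neighborhoods in $W^u(p_0)$ meet $X_0$ in positive leaf volume.

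Let $p$ lie in a small open neighborhood $O$ of $p_0$. Holonomy along the lamination takes the points of $X_0\cap W^u_{loc}(p_0)$ near $p_0$ to a set of positive leaf volume in $W^u(p)$, moving them less than $r$. For a point $h^u_v(p)$ of this set, $v$ is small, so $h^u_v([p,p+r])$ has length less than $2r$. This arc therefore lies in a local Pesin stable manifold. Hence $[p,p+r]$ and its initial subarcs are contractible. By Theorem~\ref{t:minimal}, finitely many sets $g^{-1}(O)$ with $g\in\mathcal{G}^u$ cover $M$. So there is $\delta>0$ such that all arcs shorter than $\delta$ are contractible, as claimed.

Now let $J$ be equivariant. By Poincar\'e recurrence, $|F^n(J(q))|=t(F^n(q))$ does not tend to zero, for almost all $q$. We may assume that this holds for all $q\in M_0$. By absolute continuity, for almost all $p\in M_0$ the set $M_0$ has full leaf volume in $W^u(p)$. For such $p$ the arc $J(p)$ is not contractible, and neither are its images under $\mathcal{G}^u$.
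\end{proof}

The proof of Theorem~\ref{t:general} uses three known results, which in our setting read as follows.
\begin{enumerate}[label=(\Alph*)]
\item\label{k:RW} If $\lambda^c\ne0$, then $k(F)$ is finite \cite{RW}.
\item\label{k:IP} If $\lambda^c\le0$, there is a set of full measure such that $h^u_v$ maps $\mu_p$ to $\mu_{h^u_v(p)}$ whenever $p$ and $h^u_v(p)$ lie in this set. If $\lambda^c\ge0$, the same is true for stable holonomies. This is the invariance principle of \cite{AV}, in the form of \cite[Corollary~2.1]{TY}.
\item\label{k:ASV} Let $\sigma$ be a measurable map with $\sigma(p)\in W^c(p)$. Suppose that $\sigma(h(p))=h(\sigma(p))$ for all stable and unstable holonomies $h$, whenever $p$ and $h(p)$ lie in a given set of full measure. Then $\sigma$ agrees almost everywhere with a continuous map that commutes with all holonomies. This is \cite[Theorem~D]{ASV}, applied to the bundle over $M$ with fiber $W^c(p)$ at $p$. It requires accessibility and center bunching; the latter is automatic for a one dimensional center.
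\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $H=H(F)$ be the subgroup of $\R/\Z$ of order $k=k(F)$ if $k$ is finite, and $H=\R/\Z$ otherwise. Represent $t\in H$ by a number in $(0,1]$, and let $\sigma_t(p)$ be the first point $q$ after $p$ with $\mu_p((p,q])=t$. A distribution function identifies $(W^c(p),\mu_p)$, up to null sets, with $H$ and its Haar measure. Under this identification $\sigma_t$ is the translation by $t$. So $\sigma_t$ preserves $m$, and almost everywhere
\begin{equation}\label{e:action}
\sigma_t\circ F=F\circ\sigma_t,\qquad \sigma_{s+t}=\sigma_s\circ\sigma_t,\qquad \sigma_0=\mathrm{id}.
\end{equation}

\noindent{\em Step 1}. We show that each $\sigma_t$ agrees almost everywhere with a continuous map that commutes with all holonomies. For $\lambda^c=0$ this follows from \ref{k:IP} and \ref{k:ASV}. Otherwise we may assume $\lambda^c<0$, replacing $F$ by $F^{-1}$ if needed. Then $k$ is finite by \ref{k:RW}, and it suffices to treat $\sigma_{1/k}$. Let $[p,\sigma(p)]$ be the arc from the atom $p$ to the next atom in the lifted leaf. By \ref{k:IP} this is an equivariant family.

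Take $\delta$ from Lemma~\ref{l:gap}, smaller than the length of every center leaf, and put
\[ \mathcal{N}=\{J: |g(J)|\ge\delta \text{ for all } g\in\mathcal{G}^u\}. \]
This set contains every arc that covers a whole leaf, and it satisfies the hypotheses of Proposition~\ref{p:theta}. Let $\theta$ be the resulting homeomorphism. Let $j(p)\ge0$ be the largest integer with $\theta^{j(p)}(p)<\sigma(p)$. It is $F$-invariant, and so equals a constant $j$ almost everywhere.

The arcs $[p,\theta^{-j}\sigma(p)]$ again form an equivariant family. By Lemma~\ref{l:gap} almost all of them are in $\mathcal{N}$, which means that $\sigma(p)\ge\theta^{j+1}(p)$. The choice of $j$ gives the opposite inequality. So $\sigma=\theta^{j+1}$ almost everywhere, as required.

\medskip
\noindent{\em Step 2}. From now on $\sigma_t$ denotes the continuous version. As $m$ has full support, \eqref{e:action} holds everywhere, so $\sigma_t\in\mathcal{Z}(F)$. The set of fixed points of $\sigma_t$ is $s$- and $u$-saturated. For $t\ne0$ it is not all of $M$, so it is empty. Thus $H$ acts freely, and hence preserves the orientation of the leaves.

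If $H=\R/\Z$, the action is continuous in $t$. Indeed, the uniform distance from $\sigma_t$ to a given homeomorphism is an essential supremum, so it is measurable in $t$; and a measurable homomorphism from $\R/\Z$ to a separable metrizable group is continuous. In all cases, almost every $\mu_p$ is $H$-invariant and carried by the orbit of $p$. So it is Haar measure on that orbit. We note for later use that $\sigma_t$ has rotation number $t$ on almost every leaf, and by continuity on every leaf.

Conversely, let $g\in\mathcal{Z}(F)$. It preserves almost every $\mu_p$. The function $p\mapsto\mu_p((p,g(p)])\bmod1$ takes values in $H$ and is $F$-invariant, so it is almost everywhere equal to some $t$. Then $g=\sigma_t$ almost everywhere, and hence everywhere. This proves item~\ref{i:haar}.

\medskip
\noindent{\em Step 3}. Let $g\in\mathcal{Z}(F)$. It commutes with the holonomies, so it preserves the strong foliations. It is monotone on center leaves, so it has a finite derivative $g'$ at some point. By accessibility $g'$ then exists everywhere, and
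\[ g'(h(p))\,h'(p)=h'(g(p))\,g'(p) \]
for each holonomy $h$. As a pointwise limit of continuous difference quotients, $g'$ has a point of continuity in $M$. The displayed identity and accessibility make every point a point of continuity. The same holds for $g^{-1}$, which proves item~\ref{i:reg}.

Now let $\dim M=3$. Consider a small foliation box $\{h^u_v(p): p\in D,\ |v|<\varepsilon\}$, with $D$ an open disc in a center stable leaf. Its image under $g$ is a box of the same kind. As $m$ is a $u$-Gibbs measure, its disintegrations along the plaques of these boxes have densities with respect to length that are given by positive continuous functions $\rho_1$, $\rho_2$ on the boxes \cite[Section~11.2]{BDV}. Since $g$ preserves $m$, it maps one disintegration to the other on almost every plaque, and by continuity on every plaque. So $g$ has the continuous derivative $\rho_1/(\rho_2\circ g)$ along strong unstable leaves. The same reasoning applies to strong stable leaves.

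Nearby points $p,q$ are joined by a path of length $O(\dist(p,q))$ that consists of a strong unstable, a strong stable and a center segment. The three line fields are continuous, so the continuous derivatives along them make $g$ a $C^1$ map. The same holds for $g^{-1}$. Conversely, a $C^1$ diffeomorphism that commutes with $F$ sends $m$ to an absolutely continuous invariant probability measure, which equals $m$ by ergodicity. This proves item~\ref{i:three}.
\end{proof}

For Theorem~\ref{t:generic} we need to know that symmetries pass to limits.

\begin{Lemma}\label{l:limit}
Let $F_n$ and $F$ satisfy the hypotheses of Theorem~\ref{t:general}, with $F_n\to F$ in the $C^1$ topology. Let $g_n\in\mathcal{Z}(F_n)$ have rotation number $t_n$ on the center leaves, and suppose $t_n\to t$. Then $t\in H(F)$, and $g_n\to\sigma_t$ uniformly.
\end{Lemma}

\begin{proof}
By \cite{HPS} there are leaf conjugacies from $F$ to $F_n$ that converge to the identity. After conjugating by them, all maps have the same center leaves. The holonomies of $F_n$ converge to those of $F$, uniformly for bounded vectors, because strong leaves depend continuously on the diffeomorphism.

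Lift $g_n$ to $\tilde M$ with $p\le g_n(p)<T(p)$. The lift commutes with $T$ and with the holonomies of $F_n$. Let $W$ be a lifted center leaf. By Helly's theorem, a subsequence of $g_n|_W$ converges pointwise to a nondecreasing map $g$ that commutes with $T$. The graphs of $g_n|_W$ converge to the graph of $g$, completed by vertical segments at the jumps. So this completed graph is invariant under $h\times h$ for each $h\in\mathcal{H}$ that preserves $W$. By Lemma~\ref{l:cover} these maps $h$ act transitively on $W$. If there were one vertical or horizontal segment in the graph, there would thus be uncountably many, which is impossible. Hence $g$ is a homeomorphism and the convergence on $W$ is uniform.

Transporting $W$ by the maps $h^s_wh^u_v$ shows that the subsequence converges uniformly on $M$ to a homeomorphism. The original maps $g_n$, before conjugation, have the same limit. It therefore preserves $m$, commutes with $F$, and fixes each center leaf with rotation number $t$. So $t\in H(F)$ and the limit is $\sigma_t$. As the limit does not depend on the subsequence, the lemma follows.
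\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
For the first two items we may pass to $\hat F$ and assume that $F$ is oriented. By Theorem~\ref{t:general}, the group $\mathcal{Z}(F)$ acts freely on the set of periodic points in item~\ref{i:per}. This proves that item.

Accessibility is $C^1$ open \cite{Did}. Let $k=k(F)$ be finite. By Lemma~\ref{l:limit}, for $G$ close to $F$ the group $H(G)$ lies in a small neighborhood of $H(F)$. Then $kH(G)$ is a subgroup of $\R/\Z$ inside a small neighborhood of $0$, so it is trivial. Hence $H(G)\subset H(F)$. This proves item~\ref{i:semi} and the openness in the last statement.

To prove density, let $\mathcal{W}$ be a nonempty $C^r$ open set of $m$-preserving circle extensions. Among conservative partially hyperbolic diffeomorphisms with one dimensional center, accessibility is $C^r$ dense \cite{RRU}, and so is the existence of a periodic point \cite{GS}. The modulus of the center eigenvalue of a periodic point can be changed by an arbitrarily small conservative perturbation. For this one composes with a short time map of a divergence free vector field that vanishes at the point and is supported in a given small ball around it. After shrinking $\mathcal{W}$, we may thus assume that its members are accessible and have a hyperbolic periodic point. Such a point is isolated among points of the same period, so $k$ is finite on $\mathcal{W}$ by Theorem~\ref{t:general}.

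Take $F\in\mathcal{W}$ with $k=k(F)$ minimal. By item~\ref{i:semi}, $k$ is constant near $F$. Suppose $k\ge2$. Assume first that $F$ is oriented, and write $\sigma=\sigma_{1/k}$.

Let $P$ be a hyperbolic periodic point. We may assume that its center direction is contracting, by inverting if needed. Its stable manifold then contains a neighborhood of $P$ in $W^{sc}(P)$. By Theorem~\ref{t:minimal}, the strong unstable leaves through the orbit of $P$ have a dense union. So this orbit has a transverse homoclinic point $z$. The base point $\pi(z)$ is not periodic. The closure $Z$ of the orbit of $z$ therefore meets $W^c(z)$ only in $z$, and so $\sigma(z)\notin Z$. By shadowing there are hyperbolic periodic points arbitrarily close to $z$ whose orbits are arbitrarily close to $Z$. Hence there is a hyperbolic periodic point $Q$ whose orbit does not contain $\sigma(Q)$. The periodic point $\sigma(Q)$ has the same center exponent as $Q$, so it is hyperbolic too.

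Choose conservative perturbations $F_n\to F$ in the $C^r$ topology that keep the orbit of $Q$, change its center exponent, and equal $F$ on a fixed neighborhood of the orbit of $\sigma(Q)$. Let $g_n\in\mathcal{Z}(F_n)$ have rotation number $1/k$. By Lemma~\ref{l:limit}, $g_n(Q)\to\sigma(Q)$. The points $g_n(Q)$ are periodic for $F_n$ with bounded period, so $g_n(Q)=\sigma(Q)$ for large $n$. But $Q$ and $\sigma(Q)$ have different center exponents for $F_n$. This contradicts Theorem~\ref{t:general}\ref{i:reg}.

If $F$ is not oriented, use the symmetries of $\hat F$ and $\hat F_n$. Choosing a lift of a neighborhood of $W^c(z)$ turns them into maps $\sigma$, $g_n$ on that neighborhood. These maps preserve the center exponents of periodic points and at most double their periods, so the same argument applies. Hence $k=1$.
\end{proof}

Diffeomorphisms that are $C^1$ close to \eqref{e:A3} are oriented circle extensions. So Theorem~\ref{t:torus} is a special case of Theorems~\ref{t:general} and~\ref{t:generic}. It remains to treat the explicit family.

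\begin{proof}[Proof of Theorem~\ref{t:family}]
We work with the inverse $G=\varphi_a\circ\psi_b$, and with $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The coordinate $\zeta=z-x$ satisfies
\begin{equation}\label{e:zeta}
\zeta\circ G-\zeta=b\sin(2\pi y)-(1+\sqrt5)\,a\cos\big(2\pi\ell\,(z\circ G)\big)\pmod 1.
\end{equation}
In the coordinates $(x,y,\zeta)$, the map $G$ is thus a small perturbation of \eqref{e:A3}.

\medskip
\noindent{\em Step 1}. We determine the fixed points. The vector $e=(1+\sqrt5,2)$ is an eigenvector of $A$ with eigenvalue $\lambda=(3+\sqrt5)/2$, and $\det(A-I)=-1$. The first two fixed point equations therefore give $(x,y)=te$ modulo $\Z^2$, with $t=-a\cos(2\pi\ell z)/(\lambda-1)$. The third one reads $(3+\sqrt5)t+b\sin(4\pi t)\in\Z$, which forces $t=0$ for small $a,b$. So for $a\ne0$ the fixed points are the $2\ell$ points $(0,0,z)$ with $\cos(2\pi\ell z)=0$. They lie on the center leaf $\pi^{-1}(0)$, since $0$ is the only fixed point of $A$. As $G$ preserves the orientation of this leaf, it has no other periodic points there.

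At a fixed point with $\sin(2\pi\ell z)=\pm1$, the derivative of $G$ preserves the plane spanned by $(e,0)$ and $(0,0,1)$. It acts on this plane by
\[ \begin{pmatrix}1&\mp2\pi\ell a\\0&1\end{pmatrix}\begin{pmatrix}\lambda&0\\c&1\end{pmatrix},\qquad c=3+\sqrt5+4\pi b. \]
The characteristic polynomial takes the value $\pm2\pi\ell ac$ at $1$. So $\ell$ of the fixed points share a center eigenvalue smaller than $1$, and the other $\ell$ share one larger than $1$.

\medskip
\noindent{\em Step 2}. We prove accessibility. Suppose that it fails for parameters $(a_n,b_n)\to(0,0)$ with $a_n\ne0$, and write $G_n$ for the corresponding maps. A nonempty closed invariant subset of the fixed center leaf contains a fixed point. So Lemma~\ref{l:compact} gives an $s$- and $u$-saturated section $S_n$ through a fixed point $(0,0,z_0)$. As the accessibility class of a fixed point, $S_n$ is $G_n$-invariant. Along a subsequence $z_0$ is constant. The holonomies converge, so $S_n$ converges uniformly to the section $\{\zeta=z_0\}$.

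Fix a periodic orbit of $A$, and sum the right hand side of \eqref{e:zeta} over its lift to $S_n$. The result is an integer that tends to zero, so it vanishes for large $n$. Divide by $|(a_n,b_n)|$, and pass to a subsequence along which $(a_n,b_n)/|(a_n,b_n)|$ converges to some $(\bar a,\bar b)\ne(0,0)$. Using $z=z_0+x$ on the limit section and $\cos(2\pi\ell z_0)=0$, we find that
\[ \phi(x,y)=\bar b\sin(2\pi y)\pm(1+\sqrt5)\,\bar a\sin(2\pi\ell x) \]
sums to zero over every periodic orbit of $A$.

By Liv\v{s}ic's theorem, $\phi=u\circ A-u$ for a continuous function $u$. As $A$ is symmetric, the Fourier coefficients of $\phi$ then sum to zero along each $A$-orbit in $\Z^2\setminus\{0\}$. The four frequencies $\pm(0,1)$, $\pm(\ell,0)$ lie on four different orbits, because $A$ preserves the form $x^2-xy-y^2$ and has positive eigenvalues. Hence $\bar a=\bar b=0$, a contradiction.

\medskip
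\noindent{\em Step 3}. By the first two steps and Theorem~\ref{t:generic}\ref{i:per}, $k$ is finite and divides $\ell$. The translation $g$ by $(0,0,1/\ell)$ preserves volume and commutes with $G$. The maps $\pi$ and $\pi\circ g$ are uniformly close, and both semiconjugate $G$ to $A$. They are equal, since $A$ is expansive. So $g$ is an element of order $\ell$ in $\mathcal{Z}(G)$, and $k=\ell$.
\end{proof}

\end{document}
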